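\documentclass[12pt, reqno]{amsart}
\usepackage{mathpazo}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ipr}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sphere}{\mathbb{S}}
\newcommand{\define}[1]{\emph{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Borsuk's conjecture for spherical sets]{Borsuk's conjecture for spherical sets in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any set of positive diameter on a sphere in Euclidean $4$-space can be partitioned into five sets of smaller diameter.
The proof rests on the linking of odd cycles in the diameter graph and uses no computation.
It follows that the diameter graph of every anti-self-polar $4$-polytope has chromatic number exactly $5$.
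\end{abstract}

\maketitle

Consider a bounded set $S$ in $\R^d$ of diameter $D>0$.
Two points of $S$ at distance $D$ are called \define{neighbours}.
Such pairs are the \define{diameters} of $S$, and they are the edges of its \define{diameter graph}.
Borsuk \cite{Borsuk} asked whether $S$ can always be partitioned into $d+1$ sets of smaller diameter.
For finite $S$ this asks whether the diameter graph is $(d+1)$-colourable.
The answer is yes for $d\leq 3$ \cite{Borsuk, Eggleston}.
It is no for large $d$, as shown by Kahn and Kalai \cite{KK}, for $d=65$, as shown by Bondarenko \cite{Bondarenko}, and by a recent example \cite{OpenAI} already for $d=9$.
The first open case is $d=4$.
Here Lassak \cite{Lassak} showed that nine parts suffice.
With the help of computers this was lowered to eight by Tolmachev and Voronov \cite{TV}, and to seven by Arman, Bondarenko, Prymak and Radchenko \cite{ABPR}.

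The three counterexamples just mentioned all lie on spheres.
We show that there is no counterexample of this kind in $\R^4$.
\begin{theorem}\label{maintheorem}
Any set of positive diameter that lies on a sphere in $\R^4$ can be partitioned into five sets of smaller diameter.
\end{theorem}
The set may be infinite and the sphere may have any radius.
The vertices of a regular simplex need five parts.
We do not settle Borsuk's question for arbitrary subsets of $\R^4$; an example at the end of the paper shows where the sphere is needed.

The closest earlier result is due to Kupavskii \cite{Kupavskii}.
He showed that a finite set of diameter $1$ on a sphere of radius greater than $1/\sqrt2$ in $\R^4$ has a $4$-colourable diameter graph.
Such sets behave like subsets of $\R^3$, and his proof extends the methods of Dol'nikov \cite{Dolnikov} and Swanepoel \cite{Swanepoel}.
Smaller spheres have been a testing ground for Borsuk's conjecture.
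A polytope is \define{anti-self-polar} if it is inscribed in a sphere about the origin and its polar is a negative multiple of itself.
Lov\'asz \cite{Lovasz} proved that the diameter graph of such a polytope in $\R^d$ has chromatic number at least $d+1$.
Following a suggestion of Katz \cite{Katz}, Katz, M\'emoli and Wang \cite{KMW} searched for an example in $\R^4$ with chromatic number $6$.
By Theorem~\ref{maintheorem} there is none:
\begin{corollary}
The diameter graph of any anti-self-polar $4$-polytope has chromatic number $5$.
\end{corollary}

In $\R^3$, any two odd cycles of a diameter graph share a vertex \cite{Dolnikov}.
In the drawing of Swanepoel \cite{Swanepoel} they become centrally symmetric closed curves on the $2$-sphere, which have to meet.
On the $3$-sphere two such curves can be disjoint, but then they are linked.
This leads to the following analogue of Dol'nikov's theorem.
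\begin{theorem}\label{cycles}
Let $S$ be a finite set of diameter $1$ on a sphere of radius less than $1/\sqrt2$ in $\R^4$.
Then the convex hulls of any two odd cycles of its diameter graph intersect.
\end{theorem}
For such a set $S$, five colours are now easily found.
Order the points by a generic linear functional.
If the graph is not bipartite, let $v$ be the first point that completes an odd cycle with earlier points.
The points before $v$ span a bipartite graph.
By Theorem~\ref{cycles} so do the points after $v$, and $v$ receives the fifth colour.
For infinite sets the parts have to be closed, and a sweeping hyperplane may contain many odd cycles at once.
We therefore stop the hyperplane at the critical moment and continue by bending it slightly, one small piece at a time.

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
We may take $S$ to be compact, of diameter $1$, and on a sphere of radius $r$.
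Call a subset of $S$ \define{independent} if it is closed and contains no diameter.
Independent sets have smaller diameter than $S$, so it is enough to cover $S$ by five of them.
Call a closed subset of $S$ \define{odd} if it is not the union of two independent sets.
A finite set is odd exactly when it contains an odd cycle.
A closed set with an odd subset is odd, and a closed set that is not odd has a closed neighbourhood in $S$ that is not odd.
We use three lemmas, whose proofs are postponed.
\begin{lemma}\label{large}
If $r\geq 1/\sqrt2$, then $S$ is the union of five independent sets.
\end{lemma}
So let $r<1/\sqrt2$, and place the centre of the sphere at the origin.
For $x,y\in S$ we have $\ipr{x}{y}\geq r^2-1/2$, with equality exactly for neighbours.
Since $r^2-1/2<0$, we may rescale $S$ so that
\begin{equation}\label{polar}
\ipr{x}{y}\geq -1,
\end{equation}
again with equality exactly for neighbours.
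Let $P$ be the convex hull of $S$ and a small ball about the origin.
If the ball is small enough, then \eqref{polar} holds for all $x,y\in P$.
Thus $P$ is a convex body with the origin in its interior, and if $x,y\in P$ satisfy $\ipr{x}{y}=-1$, then the hyperplane $\ipr{x}{\cdot}=-1$ supports $P$ at $y$.
By a \define{face} of $P$ we mean a convex extreme subset.
Each point of $P$ lies in the relative interior of exactly one face \cite[Section~2.1]{Schneider}.
\begin{lemma}\label{generic}
For almost every unit vector $e$, no $2$-dimensional face of $P$ is orthogonal to $e$.
\end{lemma}
\begin{lemma}\label{bent}
Let $e$ be a unit vector to which no $2$-dimensional face of $P$ is orthogonal.
Let $o$ be an interior point of $P$, put $z(x)=\ipr{x-o}{e}$, and let $\psi\colon S\to\R$ be continuous.
Then for all sufficiently small $\delta>0$, at most one of the sets
\[
A=\{x\in S : z(x)\geq\delta\psi(x)\},\qquad B=\{x\in S : z(x)\leq\delta\psi(x)-\delta\}
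\]
is odd.
\end{lemma}
Fix $e$ as in Lemma~\ref{generic}, and such that $\ipr{\cdot}{e}$ attains its maximum and its minimum on $S$ at one point each.
This second condition also holds for almost every $e$, since the support function of $S$ is differentiable almost everywhere.
We may assume that $S$ is odd.
Let $t$ be the supremum of all $s$ for which $S_s=\{x\in S:\ipr{x}{e}\geq s\}$ is odd.
Then $S_t$ is odd, since otherwise it would have a neighbourhood that is not odd.
In particular, $t$ is less than the maximum of $\ipr{\cdot}{e}$ on $S$.
If $t$ equals the minimum, then for small $\varepsilon>0$ the set $S_{t+\varepsilon}$ is not odd and the closure of the rest of $S$ is independent, so three sets suffice.
Otherwise the hyperplane $\ipr{\cdot}{e}=t$ contains an interior point $o$ of $P$, and we put $z(x)=\ipr{x-o}{e}$.

Choose continuous functions $\varphi_1,\dots,\varphi_n\colon S\to[0,1]$ with sum $1$ whose supports $W_1,\dots,W_n$ are small enough to be independent.
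For $k=0,\dots,n$ let
\[
\psi_k=(n+1)(\varphi_1+\dots+\varphi_k)-k,
\]
so that $\psi_0=0$ and $\psi_n=1$.
Take $\delta>0$ so small that Lemma~\ref{bent} applies to every $\psi_k$, and let
\[
A_k=\{x\in S: z(x)\geq\delta\psi_k(x)\}.
\]
Then $A_0=S_t$ is odd and $A_n=S_{t+\delta}$ is not.
Hence for some $k$ the set $A_{k-1}$ is odd while $A_k$ is not.
By Lemma~\ref{bent} the set
\[
B=\{x\in S: z(x)\leq\delta\psi_{k-1}(x)-\delta\}
\]
is not odd either.
Outside $W_k$ we have $\psi_k=\psi_{k-1}-1$, so $S=A_k\cup B\cup W_k$.
This covers $S$ by $2+2+1$ independent sets.
\end{proof}

We keep the normalisation \eqref{polar} and the body $P$ until the proof of Lemma~\ref{large}.
The next lemma takes the place of the disjointness lemmas of \cite{Swanepoel}, which concern the vectors $x-y$.
It is a homogeneous form of Minty's parametrisation of a monotone relation \cite{Minty}.
\begin{lemma}\label{minty}
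Let $x,y,x',y'\in P$ satisfy $\ipr{x}{y}=\ipr{x'}{y'}=-1$, and let $s>0$.
Then $x-sy\neq0$.
If $x-sy=\lambda(x'-sy')$ with $\lambda>0$, then $x=x'$ and $y=y'$.
\end{lemma}
\begin{proof}
The first claim holds since $\ipr{x-sy}{y}<0$.
For the second, we have $x-\lambda x'=s(y-\lambda y')$, and so
\begin{align*}
s\norm{y-\lambda y'}^2&=\ipr{x-\lambda x'}{y-\lambda y'}\\
&=-1-\lambda^2-\lambda\bigl(\ipr{x}{y'}+\ipr{x'}{y}\bigr)\\
&\leq-(1-\lambda)^2\qquad\text{by \eqref{polar}.}
\end{align*}
Thus $\lambda=1$ and $y=y'$, and then $x=x'$.
\end{proof}

For a closed set $A\subseteq S$, let $\widehat A$ be the union of all segments $[y_1,y_2]$ such that $y_1,y_2\in A$ have a common neighbour in $A$.
We allow $y_1=y_2$.
If $x$ is the common neighbour, then the segment lies in the supporting hyperplane $\ipr{x}{\cdot}=-1$.
Hence $\widehat A$ lies in the boundary of $P$.

The following lemma expresses the linking of odd sets.
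Its only topological ingredient is Borsuk's theorem \cite{Borsuk} that a continuous map $f\colon\Sphere^3\to\Sphere^3$ with $f(-u)=-f(u)$ is not null-homotopic.
(Linked antipodal cycles on the boundary of a polytope were used for a different purpose by Lov\'asz and Schrijver \cite{LS}.)
\begin{lemma}\label{link}
Let $A,B\subseteq S$ be odd, let $o$ be an interior point of $P$, and let $e$ be a unit vector.
Then there exist $a\in\widehat A$, $b\in\widehat B$, $\tau\in[0,1]$ and $\mu\geq0$ such that
\begin{equation}\label{ray}
\tau(a-o)-(1-\tau)(b-o)=-\mu e.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that \eqref{ray} has no solution.
Taking $\tau=1/2$ and $\mu=0$ shows that $\widehat A\cap\widehat B=\emptyset$.

For $0\leq\varepsilon<1$, let $\Gamma_\varepsilon(A)$ consist of all pairs $(x,y)$ and $(y,x)$ such that $x\in A$ and $y\in[y_1,y_2]$, where $y_1,y_2\in A$ and $\ipr{x}{y_i}\leq-1+\varepsilon$ for $i=1,2$.
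These sets are compact, and they decrease to $\Gamma_0(A)$ as $\varepsilon\to0$.
If $(x,y)\in\Gamma_0(A)$, then $\ipr{x}{y}=-1$ and $x,y\in\widehat A$.
Define $\Gamma_\varepsilon(B)$ in the same way, and put
\[
h_s(x,y)=\begin{cases}x-sy&\text{if }0\leq s\leq1,\\ x+so&\text{if }-1\leq s\leq0.\end{cases}
\]
We claim that for all $p=(x,y)\in\Gamma_0(A)$, $p'=(x',y')\in\Gamma_0(B)$ and $\tau\in[0,1]$,
\begin{align}
\tau h_s(p)-(1-\tau)h_s(p')&\neq0&&\text{for all }s\in[-1,1],\label{nonzero}\\
\tau h_{-1}(p)-(1-\tau)h_{-1}(p')&\neq-\mu e&&\text{for all }\mu\geq0.\label{noray}
\end{align}
Here \eqref{noray} is our assumption.
For \eqref{nonzero}, note that $x\neq x'$.
If $s>0$, then Lemma~\ref{minty} applies.
If $s\leq0$, then $-so$ is an interior point of $P$, and the distinct boundary points $x$ and $x'$ lie on different rays from it.
This proves the claim.
By compactness there is an $\varepsilon>0$ such that \eqref{nonzero} and \eqref{noray} hold for all $p\in\Gamma_\varepsilon(A)$, $p'\in\Gamma_\varepsilon(B)$ and $\tau\in[0,1]$.

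Join $x,y\in A$ whenever $\ipr{x}{y}\leq-1+\varepsilon$.
This graph is not bipartite, since otherwise the closures of its two colour classes would be independent sets covering $A$.
Let $x_1x_2\dots x_m$ be an odd cycle in it, with indices taken modulo $m$.
Moving one coordinate at a time along a segment, we obtain a path
\[
(x_1,x_2)\to(x_3,x_2)\to(x_3,x_4)\to(x_5,x_4)\to\cdots
\]
in $\Gamma_\varepsilon(A)$.
Since $m$ is odd, it arrives at $(x_2,x_1)$ after $m$ steps.
Follow it by the same path with the two coordinates exchanged.
The result is a continuous map $\gamma\colon\Sphere^1\to\Gamma_\varepsilon(A)$ such that $\gamma(-u)$ is $\gamma(u)$ with its coordinates exchanged.
Construct $\gamma'\colon\Sphere^1\to\Gamma_\varepsilon(B)$ likewise.

For $(u,u')\in\Sphere^3\subset\R^2\times\R^2$, let
\[
H_s(u,u')=\norm{u}^2\,h_s\Bigl(\gamma\Bigl(\frac{u}{\norm{u}}\Bigr)\Bigr)-\norm{u'}^2\,h_s\Bigl(\gamma'\Bigl(\frac{u'}{\norm{u'}}\Bigr)\Bigr),
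\]
where a term with coefficient $0$ is omitted.
By \eqref{nonzero} this is a homotopy of maps $\Sphere^3\to\R^4\setminus\{0\}$.
Since $h_1(x,y)=x-y$, we have $H_1(-u,-u')=-H_1(u,u')$.
By \eqref{noray}, the linear homotopy from $H_{-1}$ to the constant map $e$ avoids $0$.
Thus $H_1/\norm{H_1}$ is null-homotopic, which contradicts Borsuk's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cycles}]
Normalise $S$ as in \eqref{polar}, and let $A$ and $B$ be the vertex sets of the two cycles.
If their convex hulls are disjoint, then some hyperplane separates them strictly.
This hyperplane contains an interior point $o$ of $P$.
Let $e$ be its unit normal pointing towards $A$.
Then the left-hand side of \eqref{ray} always has positive inner product with $e$, contrary to Lemma~\ref{link}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{bent}]
Suppose that $A$ and $B$ are both odd for a sequence of values $\delta\to0$.
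For each of them, Lemma~\ref{link} gives $a$, $b$, $\tau$ and $\mu$ satisfying \eqref{ray}.
Write
\[
a=\lambda_1y_1+\lambda_2y_2,\qquad b=\lambda_1'y_1'+\lambda_2'y_2'
\]
as convex combinations, where $y_1,y_2\in A$ have a common neighbour $x\in A$, and $y_1',y_2'\in B$ have a common neighbour $x'\in B$.
All of these depend on $\delta$.
We pass to a subsequence along which they converge, and denote limits by bars.
By the definition of $A$ and $B$,
\begin{equation}\label{heights}
z(a)\geq\delta\sum_i\lambda_i\psi(y_i),\qquad z(b)\leq\delta\sum_i\lambda_i'\psi(y_i')-\delta.
\end{equation}
In particular $z(a)\geq-M\delta$ and $z(b)\leq M\delta$, where $M=1+\max|\psi|$.
The inner product of \eqref{ray} with $e$ gives
\begin{equation}\label{mu}
0\leq\mu=(1-\tau)z(b)-\tau z(a)\leq M\delta.
\end{equation}
Hence $\bar\tau(\bar a-o)=(1-\bar\tau)(\bar b-o)$.
As $\bar a$ and $\bar b$ are boundary points of $P$ and $o$ is an interior point, it follows that $\bar\tau=1/2$ and $\bar a=\bar b$.
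Call this point $q$.

By \eqref{mu} we have $\tau z(a)\leq(1-\tau)z(b)$.
Together with $z(a)\geq-M\delta$ and $z(b)\leq M\delta$, this shows that $z(a)$ and $z(b)$ are both $O(\delta)$.
Therefore $z(q)=0$, and
\[
\frac{z(a)-z(b)}{\delta}\leq\Bigl(\frac{1-\tau}{\tau}-1\Bigr)\frac{z(b)}{\delta}\to0.
\]
Dividing \eqref{heights} by $\delta$ and taking limits, we find
\begin{equation}\label{gap}
\sum_i\bar\lambda_i\psi(\bar y_i)\leq\sum_i\bar\lambda_i'\psi(\bar y_i')-1,
\end{equation}
where $q=\sum_i\bar\lambda_i\bar y_i=\sum_i\bar\lambda_i'\bar y_i'$ and the points $\bar y_i,\bar y_i'$ belong to $S$.

We now use that $S$ lies on a sphere.
If $q\in S$, then both convex combinations are trivial and both sums in \eqref{gap} equal $\psi(q)$, which is impossible.
So $q$ is in the relative interior of two non-degenerate chords $[\bar y_1,\bar y_2]$ and $[\bar y_1',\bar y_2']$ of the sphere.
If these were collinear, they would have the same endpoints and the same weights, again contradicting \eqref{gap}.
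Hence they cross at $q$.
Since $z(\bar y_i)\geq0\geq z(\bar y_i')$ and $z(q)=0$, both chords are orthogonal to $e$.

Let $F$ be the face of $P$ with $q$ in its relative interior.
It contains both chords, so it has dimension $2$ or $3$, and dimension $2$ is excluded by the choice of $e$.
Thus the boundary of $P$ coincides with $F$ near $q$, and for small $\delta$ both $a$ and $b$ lie in the relative interior of $F$.
The hyperplanes $\ipr{x}{\cdot}=-1$ and $\ipr{x'}{\cdot}=-1$ support $P$ at $a$ and $b$, respectively.
Each is therefore the affine hull of $F$, and so $x=x'$.
But $x\in A$ and $x'\in B$, and these two sets are disjoint.
\end{proof}

Lemma~\ref{generic} is in the spirit of the theorem of Ewald, Larman and Rogers \cite{ELR}, but has a short direct proof.
\begin{proof}[Proof of Lemma~\ref{generic}]
For a $2$-dimensional face $F$, let $C(F)$ be the set of positive multiples of the points in its relative interior.
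These are $3$-dimensional relatively open convex cones.
They are pairwise disjoint, because each ray from the origin meets the boundary of $P$ only once.
For each $F$ choose linearly independent rational vectors $p_1,p_2,p_3,w$ and a triple $\alpha=(\alpha_1,\alpha_2,\alpha_3)\in\R^3$ such that
\[
p_i+\alpha_iw\in C(F),\qquad i=1,2,3.
\]
(Take $w$ outside the linear span of $F$, and take the $p_i$ close to three linearly independent points of $C(F)$.)
There are only countably many rational quadruples, so it suffices to treat the faces that share one of them.

Let two such faces have triples $\alpha$ and $\alpha'$.
The three differences $\alpha_i-\alpha_i'$ are all positive or all negative.
Otherwise some convex combination of them would vanish, and the same convex combination of the points $p_i+\alpha_iw$ would lie in both cones.
It follows that $\alpha$ is a Lipschitz function of the real number $\alpha_1+\alpha_2+\alpha_3$.
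The plane of $F$ passes through the three points where the rays through the $p_i+\alpha_iw$ leave $P$.
These points are linearly independent and are locally Lipschitz functions of $\alpha$.
The direction of the plane is thus a locally Lipschitz function of one real parameter, and the unit vectors orthogonal to a given plane form a circle.
So the exceptional vectors $e$ are covered by countably many Lipschitz images of subsets of $\R^2$, and they have measure zero in $\Sphere^3$.
\end{proof}

It remains to deal with large spheres.
Here we use the partition of Lassak \cite{Lassak}, four of whose nine parts turn out to be unnecessary.
\begin{proof}[Proof of Lemma~\ref{large}]
Now $S$ has diameter $1$.
Let the smallest ball containing $S$ have centre $0$ and radius $R$.
By Jung's theorem $R^2\leq2/5$, so $R<r$.
If $c$ is the centre of the given sphere, then
\[
-2\ipr{x}{c}=r^2-\norm{c}^2-\norm{x}^2\qquad\text{for all }x\in S.
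\]
The origin is a convex combination of points of $S$ of norm $R$.
Averaging over these points gives $r^2-\norm{c}^2=R^2$.
Hence $c\neq0$, and $\ipr{x}{c}\leq0$ on $S$ with equality when $\norm{x}=R$.
We may therefore choose coordinates $x=(\xi_1,\dots,\xi_4)$ in which $\xi_4\geq0$ on $S$ and $p=(R,0,0,0)\in S$.

Take $0<t<R$ with $R^2-t^2<1/4$.
The points of $S$ with $\xi_1\geq t$ lie within distance $\sqrt{R^2-t^2}$ of $(t,0,0,0)$, so they form an independent set.
Cover the points with $\xi_1\leq t$ by four closed sets according to the signs of $\xi_2$ and $\xi_3$.
If $x$ and $y=(\eta_1,\dots,\eta_4)$ are in the same one, then
\[
\norm{x-y}^2\leq\norm{x}^2+\norm{y}^2-2\xi_1\eta_1.
\]
When $\xi_1\eta_1\geq0$, this is at most $2R^2<1$.
Otherwise we may assume $\xi_1<0<\eta_1\leq t$.
From $\norm{x-p}\leq1$ we get $\norm{x}^2\leq1-R^2+2R\xi_1$, and so
\[
\norm{x-y}^2\leq1+2\xi_1(R-\eta_1)<1.\qedhere
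\]
\end{proof}

Theorem~\ref{maintheorem} extends to any compact set in $\R^4$ for which only the endpoints of the diameters lie on a sphere, for instance to any inscribed polytope.
To see this, cover the set of endpoints by five sets of smaller diameter and thicken these slightly.
The closure of what remains contains no endpoint of a diameter, so it can be added to any one of the five.

The proof of Theorem~\ref{cycles}, and the colouring derived from it, use nothing about the finite set $S$ beyond \eqref{polar}.
Finitely many non-zero vectors in $\R^5$ with non-negative inner products can be rescaled to the form $(x,1)$, by taking the last coordinate axis along their sum.
The points $x$ then satisfy \eqref{polar}, with equality for orthogonal vectors.
Hence the orthogonality graph of any such system of vectors is $5$-colourable.

Finally, Theorem~\ref{cycles} fails for arbitrary sets in $\R^4$.
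Let $x=(0,0,0,1/2)$, $x'=-x$ and $y_{1,2}=(\pm1/2,0,1/\sqrt2,0)$.
Let $y'_{1,2}$ be obtained from $(0,\pm1/2,1/\sqrt2,0)$ by a small non-zero rotation in the second and third coordinates.
These six points have diameter $1$, and $xy_1y_2$ and $x'y_1'y_2'$ are triangles of their diameter graph.
The two triangles could meet only in the hyperplane $\xi_4=0$, where their sides $y_1y_2$ and $y_1'y_2'$ are skew.
So a proof of Borsuk's conjecture for all subsets of $\R^4$ along these lines would have to choose its separating surfaces with more care.

\end{document}
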